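\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\QED}{\hfill Q.E.D.\par\medskip}

\title{Uniform asymptotics for equivariant Szeg\H{o} kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $M$ be a connected complex projective manifold of dimension $n$, and let
$L\to M$ be a Hermitian holomorphic line bundle of curvature $-2i\omega$, with
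$\omega$ a K\"ahler form. Suppose that a compact connected Lie group $G$ acts on
$L\to M$ by holomorphic unitary bundle maps; the action extends to the
complexification $G^\C$ \cite{gs}. Denote by $\pi:X\to M$ the unit circle bundle
in $L^*$, by $\alpha$ its connection form, and by $\Phi:M\to\fg^*$ the moment map,
$\Phi^\xi=-\alpha(\xi_X)$, which we also view as a function on $X$. No further
assumption on the action is made in this paper.

Let $\mathcal H_k$ be $H^0(M,L^{\otimes k})$, regarded as a Hilbert space of
holomorphic functions on $L^*$ homogeneous of degree $k$ on the fibres, and let
$\Pi_k$ be its reproducing kernel. We label the irreducible representations
$V_\varpi$ of $G$ by the monoid $\Lambda_+\subset\fg^*$ of dominant weights, so that a
unit highest weight vector satisfies
$\langle\xi v_\varpi,v_\varpi\rangle=i\varpi(\xi)$ for $\xi\in\fg$. The
\emph{equivariant Szeg\H{o} kernel} $\Pi_{\varpi,k}$ is the reproducing kernel of
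the $\varpi$-isotypical component $\mathcal H_{\varpi,k}\subseteq\mathcal H_k$.
Hermitian products are linear in the first variable, and Haar measures have mass one.

The kernel $\Pi_k$ itself is known uniformly. By \cite{bs} (see \cite{sz},
\cite{ch}) there are smooth functions $E$ on $X\times X$ and $b_l$ on $M\times M$
such that, for every $N$,
\begin{equation}\label{param}
\Pi_k=\Big(\frac k\pi\Big)^n\Big(E^k\sum_{l<N}b_l\,k^{-l}+O(k^{-N})\Big)
\quad\text{uniformly on }X\times X .
\end{equation}
Here $b_0=1$ on the diagonal,
$E(e^{i\theta}x,e^{i\theta'}y)=e^{i(\theta-\theta')}E(x,y)$, and
$|E(x,y)|\le e^{-c\,\dist(\pi(x),\pi(y))^2}$ with $c>0$. In Heisenberg coordinates
centered at $x$ (see \S\ref{prel}),
\begin{equation}\label{psi}
\log E(x+w,x+v)=\psi_2(w,v)+O(|w|^3+|v|^3),\quad
\psi_2(w,v)=\langle w,v\rangle-\tfrac12(|w|^2+|v|^2).
\end{equation}

For fixed $\varpi$, Paoletti \cite{p1} found an asymptotic expansion of
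$\Pi_{\varpi,k}$ at distance $O(k^{-1/2})$ from a point of $\Phi^{-1}(0)$, assuming
that $0$ is a regular value of $\Phi$; related expansions at a regular value are in
\cite{mz} and \cite{hh}. Galasso \cite{g} has recently removed this assumption. In his
theorem the weight is fixed, and so is the base point, which must lie in
$\Phi^{-1}(0)$. The order of magnitude of the kernel jumps from one orbit type to
another, and the transition is matched formally in \cite[Remark 1.1]{g}.

Weights growing with $k$ have been studied on toric manifolds \cite{stz}, \cite{soz},
for circle actions \cite{zz}, \cite{io}, and along rays under transversality
assumptions \cite{p2}, \cite{p3}. For linear actions on projective space, Franks and
Walter \cite{fw} (see also \cite{zh}, \cite{bcv}) computed the exponential rate
along every rational ray, as an upper limit, and the leading order of $\Pi_{0,k}$
at a given point of $\Phi^{-1}(0)$.

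In this article both the point and the weight are allowed to vary freely. We shall
prove a scaling expansion that is uniform across the strata of $\Phi^{-1}(0)$
(Theorem \ref{t1}). We shall then determine $\Pi_{\varpi,k}(y,y)$ up to a factor
$1+o(1)$ along arbitrary sequences in $X$ (Theorem \ref{t2}), and to all orders at
every point of $X$ (Theorem \ref{t3}). Finally, we shall treat all weights at once
(Theorems \ref{t4} and \ref{t5}).

We first need some notation. For $m\in M$, let $G_m$ be the stabilizer and
$\zeta_m:G_m\to S^1$ the character by which it acts on $L_m^*$. Let $d=d(m)$ and
$V_{\rm eff}(m)$ be the dimension and the volume of $G\cdot m$ (a point has volume
$1$). With $\dist_G$ a bi-invariant Riemannian distance, set
$$
\tau(m)=\min\Big\{1,\ \inf_{g\notin G_m}\frac{\dist(gm,m)}{\dist_G(g,G_m)}\Big\}>0,
\qquad
A_{\varpi,k}(m)=2^{d/2}\Big(\frac k\pi\Big)^{n-d/2}\frac{\dim V_\varpi}{V_{\rm eff}(m)} .
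$$
The number $\tau(m)$ tends to zero when $m$ approaches an orbit with a larger
stabilizer. Let $T\subseteq T_mM$ be the tangent space to the orbit, and let $Q_m$
be the Hermitian orthocomplement of $T$. If $\Phi(m)=0$ then $T$ is isotropic, and
$T_mM=T\oplus JT\oplus Q_m$ orthogonally. As in \cite{p1}, we write accordingly
$w=w_{\rm v}+w_{\rm t}+w_{\rm h}$, and put
$$
\Gamma(w,v)=\psi_2(w_{\rm h},v_{\rm h})-|w_{\rm t}|^2-|v_{\rm t}|^2
+i\big[\omega(w_{\rm v},w_{\rm t})-\omega(v_{\rm v},v_{\rm t})\big].
$$
For $x\in X$ over $m$ we use the $G_m$-equivariant holomorphic chart and frame
$\be_x$ of $L^*$ constructed in \S\ref{prel}; thus $x+z=\be_x(z)/\|\be_x(z)\|$ for
small $z\in T_mM$.

\begin{thm}\label{t1}
For every $\varpi$ and $N\ge1$ there is $C>0$ with the following property. Let
$x\in X$, $m=\pi(x)$, $\Phi(m)=0$, and suppose
$\epsilon:=\big(\sqrt k\,\tau(m)\big)^{-1}\le1/C$. Then for
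$|w|,|v|\le\epsilon^{-1/3}$
\begin{multline*}
\Pi_{\varpi,k}\Big(x+\frac w{\sqrt k},x+\frac v{\sqrt k}\Big)=A_{\varpi,k}(m)\\
\cdot\Big[\int_{G_m}\zeta_m(h)^{-k}e^{\Gamma(h^{-1}w,v)}
\Big(\chi_\varpi(h^{-1})+\sum_{l=1}^{N-1}\epsilon^l a_l(x,h,w,v)\Big)dh+R_N\Big],
\end{multline*}
where $\chi_\varpi$ is the character of $V_\varpi$ and
$|R_N|\le C\epsilon^N(1+|w|+|v|)^{3N}$. Each $a_l$ is a polynomial in $(w,v)$,
independent of $k$, of degree $\le3l$ and of the parity of $l$, with coefficients
bounded by $C$.
\end{thm}

To leave the zero locus, set $\kappa(y)=\inf_{g\in G^\C}\|gy\|^2$ for $y\in X$. The
module $\bigoplus_k\mathcal H_{\varpi,k}$ is finitely generated over the ring of
invariants. Hence there is $k_0(\varpi)$ such that $\Pi_{\varpi,k}(y,y)=0$ whenever
$\kappa(y)=0$ and $k\ge k_0(\varpi)$. If $\kappa(y)>0$, the closure of $G^\C y$
contains a vector $\sqrt{\kappa(y)}\,x$ with $x\in X$. This vector has minimal norm in
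its orbit, so $\Phi(x)=0$ \cite{kn}.

Let $\sigma$ be the representation of $G^\C$ on $V_\varpi^*$. For $w,v\in Q_m$ define
\begin{equation}\label{F}
F_{m,k}(w,v)=\int_{G_m}\zeta_m(h)^{-k}\,e^{\langle h^{-1}w,v\rangle}\,\sigma(h)\,dh
=\sum_{l\ge0}F^l_{m,k}(w,v),
\end{equation}
with $F^l_{m,k}$ of bidegree $(l,l)$. This is the reproducing kernel of the Fock space
of \emph{covariants}, that is, of holomorphic maps $f:Q_m\to V_\varpi^*$ with
$f(hz)=\zeta_m(h)^{-k}\sigma(h)f(z)$ for $h\in G_m$.

\begin{thm}\label{t2}
Let $k_j\to\infty$, and let $y_j\in X$ be any points with $\kappa(y_j)>0$. After
passing to a subsequence, one can write
$$
y_j=t_j\,g_j\,\be_{x_j}\big(z_j/\sqrt{k_j}\big),\qquad t_j\in\C^*,\ g_j\in G^\C,
$$
where $m_j=\pi(x_j)\in\Phi^{-1}(0)$, the vectors $z_j\in Q_{m_j}$ are bounded, and
$\epsilon_j=\big(\sqrt{k_j}\,\tau(m_j)\big)^{-1}\to0$. If $\Phi(y_j)=0$, one can also
arrange $\dist(\pi(y_j),m_j)=O(k_j^{-1/2})$. For any such data and any fixed $\varpi$,
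$$
\Pi_{\varpi,k_j}(y_j,y_j)=\big(1+O(\epsilon_j)\big)\,A_{\varpi,k_j}(m_j)\,|t_j|^{2k_j}\,
\tr\big(\sigma(g_j)F_{m_j,k_j}(z_j,z_j)\sigma(g_j)^*\big).
$$
\end{thm}

Let $q_0$ be a common multiple of the numbers of components of all stabilizers. If
$\Phi(m)=0$, then $\zeta_m$ is locally constant, so $\zeta_m^{q_0}=1$.

\begin{thm}\label{t3}
Fix $\varpi$ and $y\in X$ with $\kappa(y)>0$, and let $k\to\infty$ in a fixed class
modulo $q_0$. Choose $x\in X$ with $\sqrt{\kappa(y)}\,x\in\overline{G^\C y}$, and set
$m=\pi(x)$. Then $y=t\,g\,\be_x(z)$ with $|t|^2=\kappa(y)$, $g\in G^\C$, and $z$ in the
null cone of the $G_m$-module $Q_m$. If every covariant vanishes at $z$, then
$\Pi_{\varpi,k}(y,y)=0$. Otherwise the homogeneous covariants not vanishing at $z$
have a largest degree $\nu$, and there is an asymptotic expansion
$$
\Pi_{\varpi,k}(y,y)\sim\kappa(y)^k\,A_{\varpi,k}(m)\,k^{\nu}
\big(c_0+c_1k^{-1}+c_2k^{-2}+\cdots\big),
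$$
with $c_0=\tr\big(\sigma(g)F^\nu_{m,k}(z,z)\sigma(g)^*\big)>0$.
\end{thm}

For moving weights the natural object is the reproducing kernel $\Pi^+_{\varpi,k}$ of
the space of highest weight vectors in $\mathcal H_{\varpi,k}$. It equals
$\Pi_{\varpi,k}$ if $G$ is a torus or $\varpi=0$. In general, by Schur's relations,
\begin{equation}\label{avg}
\Pi_{\varpi,k}(x,x)=\dim V_\varpi\int_G\Pi^+_{\varpi,k}(gx,gx)\,dg .
\end{equation}
Following \cite{fw}, put
$\kappa_{\varpi,k}(x)=\inf_{g\in G^\C}\|gx\|^{2k}\|gv_\varpi\|^2$. If this number is
zero, then $\Pi^+_{\varpi,k}(x,x)=0$ (see \S\ref{last}). If not, choose $y\in X$ such that
$\sqrt{\kappa_{\varpi,k}(x)}\;y^{\otimes k}\otimes v_\varpi$ lies in the closure of
$G^\C(x^{\otimes k}\otimes v_\varpi)$; then $k\Phi(y)=\varpi$. Let $B$ be the symmetric
operator on $\fg$ associated with the nonnegative quadratic form
$$
\xi\mapsto k\,|\xi_M(\pi(y))|^2+\|\xi v_\varpi\|^2-\varpi(\xi)^2,
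$$
and set
$$
\mathcal W_{\varpi,k}(x)=k^n\,\dim V_\varpi\;\kappa_{\varpi,k}(x)\,\det(1+B)^{-1/2}.
$$

\begin{thm}\label{t4}
There are constants $C_N$, $C$ and an integer $q\ge1$ such that the following holds
for all $k\ge1$, all $\varpi\in\Lambda_+$ and all $x\in X$ with
$\kappa_{\varpi,k}(x)>0$.
\begin{enumerate}
\item For every $N\ge0$, the kernel $\Pi^+_{\varpi,k}(x,x)$ differs from
$$
\Big(\frac k\pi\Big)^n\dim V_\varpi\;\kappa_{\varpi,k}(x)\sum_{l<N}k^{-l}
\int_G\langle g^{-1}v_\varpi,v_\varpi\rangle\,(b_lE^k)(g^{-1}y,y)\,dg
$$
by at most $C_N\,k^{-N}\,\mathcal W_{\varpi,k}(x)$. In particular
$\Pi^+_{\varpi,k}(x,x)\le C_0\,\mathcal W_{\varpi,k}(x)$.
\item If $k\in q\mathbb N$ and $\varpi\in q\Lambda_+$, then
$\Pi^+_{\varpi,k}(x,x)\ge C^{-1}\,\mathcal W_{\varpi,k}(x)$.
\end{enumerate}
\end{thm}

Some comments are in order.

\begin{itemize}
\item For fixed $m$ and bounded $w,v$, Theorem \ref{t1} is the expansion of
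\cite{g}. For finite $G_m$ it is that of \cite{p1}, with the isotropy action on $w$
retained in the exponent. What is new is the uniformity in $m$. The parameter
$\epsilon$ is optimal (Example \ref{e1}). The condition $\epsilon\le1/C$ loses nothing,
since by Theorem \ref{t2} every sequence in $\Phi^{-1}(0)$ can be recentered, along a
subsequence, so that $\epsilon\to0$. Thus Theorem \ref{t1} describes all scaling limits
at moving base points of $\Phi^{-1}(0)$.

\item The errors in Theorems \ref{t2} and \ref{t3} are relative. These theorems give
the true size of the kernel where it is exponentially small, on non-closed orbits, and
arbitrarily close to its zeros.

\item For $k\in q\mathbb N$ and $\varpi\in q\Lambda_+$, Theorem \ref{t4} gives the exact
order of magnitude, and an expansion with relative error $O(k^{-N})$, uniformly in $x$
and $\varpi$. This includes singular values of $\Phi$, the boundary of the moment
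polytope and the walls of the Weyl chamber. An arithmetic condition is needed in
part 2, since $\mathcal H_{\varpi,k}$ can vanish for reasons of parity
\cite[Example 2.2]{p1}. Theorem \ref{t5} in \S\ref{last} dispenses with it: it gives
$\Pi^+_{\varpi,k}(x,x)$ up to a factor $1+o(1)$ for arbitrary sequences of points and
weights.

\item The integrand in (\ref{avg}) is nonnegative, so all these estimates pass to
$\Pi_{\varpi,k}(x,x)$. For nonabelian $G$ and moving $\varpi$ we do not evaluate that
integral in closed form. Also, Theorems \ref{t2} and \ref{t5} give only the leading
term.

\item Averaging the parametrix over $G$ in equivariant Heisenberg coordinates is the
method of \cite{p1} and \cite{g}. The passage to a minimal vector is used in \cite{fw},
and the shifting trick goes back to \cite{gs}. Iterated slices were used by Ramacher
\cite{r} to study equivariant spectral functions near singular orbits; Lemma
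\ref{lrep} is an elementary induction of the same kind. Lemma \ref{lrel} is a variant
of Cartan's theorem on division with bounds.
\end{itemize}

\section{Examples}

\begin{exmp}\label{e1}
Let $S^1$ act on $X=S^5$, over $M=\mathbb P^2$, by
$(x_0,e^{-i\theta}x_1,e^{i\theta}x_2)$; compare \cite[\S2.1]{g}. Here
$\Pi_k(x,y)=\pi^{-2}(k+1)(k+2)\langle x,y\rangle^k$. For $0<s\le1/2$, the point
$x_s=(\sqrt{1-s},\sqrt{s/2},\sqrt{s/2})$ lies over $\Phi^{-1}(0)$. It has trivial
stabilizer, $V_{\rm eff}=2\pi\sqrt s$ and $\tau\asymp\sqrt s$, and
$$
\Pi_{0,k}(x_s,x_s)=\frac{(k+1)(k+2)}{2\pi^3}\int_{-\pi}^{\pi}(1-s+s\cos\theta)^k\,d\theta .
$$
If $k\to\infty$ and $ks\to t>0$, the quotient of this by $A_{0,k}$ tends to
$$
\sqrt{2\pi t}\,e^{-t}I_0(t)\sim1+\frac1{8t}+\frac9{128t^2}+\cdots\qquad(t\to\infty),
$$
where $I_0$ is the modified Bessel function. So the leading term of Theorem \ref{t1}
is incorrect when $k\tau^2$ stays bounded, and the corrections are of the size of the
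powers of $(k\tau^2)^{-1}$. The bound $e^{-t}I_0(t)\asymp(1+t)^{-1/2}$ agrees with
Theorem \ref{t4}.

At $y=(\sqrt{1-s},\sqrt s,0)$ and for $\varpi=l\ge0$,
$$
\Pi_{l,k}(y,y)=\pi^{-2}(k+1)(k+2)\binom kl s^l(1-s)^{k-l}.
$$
This is Theorem \ref{t3} with $\kappa(y)=1-s$, $d=0$ and $\nu=l$.
\end{exmp}

\begin{exmp}
Let $G$ be semisimple, $M=\mathbb P(\C\oplus\fg^\C)$, and let $y$ lie over $[1:z]$ with
$z$ a principal nilpotent element. Then $m=[1:0]$ and $\kappa(y)=(1+|z|^2)^{-1}$. For
$\varpi$ in the root lattice, the degrees of the homogeneous covariants not vanishing
at $z$ are Kostant's generalized exponents. The largest is the height
$\mathrm{ht}(\varpi)$ \cite{ko}. Hence, for some $c>0$,
$$
\Pi_{\varpi,k}(y,y)\sim c\,(1+|z|^2)^{-k}\,k^{\,n+\mathrm{ht}(\varpi)} .
$$
\end{exmp}

\section{Preliminaries}\label{prel}

In order to cover moving weights, we shall work on a product whose factors carry
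independent levels. Let $Y=Y_1\times\cdots\times Y_r$, where $Y_1=M$ and the other
factors are the projective spaces of unitary representations of $G$, with their
Fubini--Study polarizations. Their circle bundles are the unit spheres. Theorems
\ref{t1}--\ref{t3} need only $r=1$.

For $\bk=(k_1,\dots,k_r)$ with $k_i\ge1$, and for a fixed unitary representation
$\sigma$ of $G$ on $V$, put
$$
\widehat\Pi_\bk(x,y)=\Big(\frac\pi{k_1}\Big)^n\Pi_{k_1}(x_1,y_1)
\prod_{i\ge2}\langle x_i,y_i\rangle^{k_i},\qquad
K_\bk(x,y)=\int_G\sigma(g)\,\widehat\Pi_\bk(g^{-1}x,y)\,dg .
$$
The kernel $K_\bk$ is holomorphic and homogeneous of multidegree $\bk$ in $x$, and
$K_\bk(x,y)^*=K_\bk(y,x)$. By invariance and analytic continuation,
\begin{equation}\label{equiv}
K_\bk(gx,g'y)=\sigma(g)K_\bk(x,y)\sigma(g')^*\qquad(g,g'\in G^\C).
\end{equation}
If $r=1$ and $V=V_\varpi^*$, the formula for the isotypical projector reads
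\begin{equation}\label{trace}
\Pi_{\varpi,k}=(k/\pi)^n\,\dim V_\varpi\;\tr\,K_k .
\end{equation}

Give $Y$ the K\"ahler form $\sum k_i\omega_i$, with distance $\dist_\bk$ and moment map
$\Phi_\bk=\sum k_i\Phi_i$. Every factor of $\widehat\Pi_\bk$ has the form in brackets in
(\ref{param}), with $E=\langle x_i,y_i\rangle$ for $i\ge2$. Therefore
\begin{equation}\label{decay}
|\widehat\Pi_\bk(x,y)|\le C_N\big(1+\dist_\bk(\pi(x),\pi(y))\big)^{-N}\qquad
\text{for every }N.
\end{equation}
From now on, constants never depend on $\bk$ or on the base point.

Let $m\in Y$ and $H=G_m$, and let $x$ lie over $m$. By compactness, each factor $Y_i$
has a holomorphic chart $\gamma$ centered at $m_i$, with values in $T_{m_i}Y_i$ and
$d_{m_i}\gamma=\mathrm{id}$, and a holomorphic frame $\be$ of the dual line bundle with
$$
\be(m_i)=x_i,\qquad\log\|\be\|^2=\dist(m_i,\cdot)^2+O\big(\dist(m_i,\cdot)^3\big).
$$
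Both are defined on a ball of fixed radius and have uniformly bounded derivatives. The
displayed conditions determine the $2$-jet of $\be$ at $m_i$. Hence all these
properties persist, on a smaller fixed ball, when we average
$h^{-1}\gamma(h\,\cdot)$ and $\zeta_{m_i}(h)^{-1}h\,\be(h^{-1}\cdot)$ over $h\in H$.
We may therefore assume that $H$ acts linearly in the chart and that
\begin{equation}\label{frame}
h\,\be(z)=\zeta_{m_i}(h)\,\be(hz)\qquad(h\in H).
\end{equation}
In the Heisenberg coordinates $(z,\theta)\mapsto e^{i\theta}\be(z)/\|\be(z)\|$ we have
$\alpha=d\theta+\beta$, with $\beta_z=\omega(z,dz)+O(|z|^2)$. On $Y$ we use the product of
these charts and frames, with the notation $m+z$, $x+z$, $\be_x(z)$.

For $w=(w_i)\in T_mY$ write $w/\sqrt\bk=(w_i/\sqrt{k_i})$. Norms, $\omega$ and $\psi_2$ on
$T_mY$ always refer to the unscaled product structure. Set
$$
u(\xi)=\big(\sqrt{k_i}\,\xi_{Y_i}(m_i)\big)_i,\qquad T=u(\fg),\qquad d=\dim T,\qquad
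\zeta^\bk=\prod_i\zeta_{m_i}^{k_i}.
$$
Let $Q$ be the Hermitian orthocomplement of $T$, and let $u\mapsto\xi(u)$ be the inverse
of $u:\fh^\perp\to T$. Let $\vol_\bk(m)$ be the volume of $G\cdot m$ for the scaled
metric. Define $\epsilon=\epsilon(m,\bk)$ by
$$
\frac1\epsilon=\min\Big\{\sqrt{k_1},\dots,\sqrt{k_r},\
\inf_{g\notin H}\frac{\dist_\bk(gm,m)}{\dist_G(g,H)}\Big\}.
$$
For $r=1$ this is the $\epsilon$ of Theorem \ref{t1}, and
$\vol_k(m)=k^{d/2}V_{\rm eff}(m)$. Taking $g=e^{s\xi}$ and $s\to0$, we find
\begin{equation}\label{xi}
|\xi(u)|\le\epsilon|u|\qquad(u\in T).
\end{equation}

Only finitely many conjugacy classes of stabilizers $H$ occur in $Y$, and for each of
them only finitely many $H$-modules $T_mY$. In particular, there is a uniform $c>0$ such
that $(h,\xi)\mapsto he^\xi$, with $\xi\in\fh^\perp$ and $|\xi|<c$, parametrizes the
$c$-neighborhood of $H$. The image of $dg$ under $g\mapsto g^{-1}m$ is the normalized
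volume of the orbit. Hence in this neighborhood
\begin{equation}\label{haar}
dg=\vol_\bk(m)^{-1}\,\mathcal J(\xi(u))\,du\,dh,
\end{equation}
where $du$ is Euclidean measure on $T$, $\mathcal J(0)=1$, and $\mathcal J$ has uniformly
bounded derivatives.

\section{Proof of Theorem \ref{t1}}

Let us put
$$
S(u,w,v)=i\omega(u,w)+\psi_2(w-u,v)=-\tfrac12|w-v-u|^2+i\omega(u,w+v)-i\omega(w,v).
$$
We shall prove the following statement, in which $\Phi_\bk(m)$ is arbitrary.

\begin{prop}\label{pexp}
Fix $N\ge1$. If $\epsilon$ is smaller than a suitable constant and
$|w|,|v|\le\epsilon^{-1/3}$, then
\begin{multline*}
\vol_\bk(m)\,K_\bk\Big(x+\frac w{\sqrt\bk},x+\frac v{\sqrt\bk}\Big)=
O\big(\epsilon^N(1+|w|+|v|)^{3N}\big)\\
+\int_H\zeta^\bk(h)^{-1}\sigma(h)\int_Te^{i\Phi_\bk^{\xi(u)}(m)+S(u,h^{-1}w,v)}
\sum_{l<N}P_l(u,h^{-1}w,v)\,du\,dh .
\end{multline*}
Here $P_0=1$, and $P_l$ is an $\mathrm{End}(V)$-valued polynomial of degree $\le3l$ and
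of the parity of $l$, with coefficients $O(\epsilon^l)$. If $r=1$, then
$\epsilon^{-l}P_l$ does not depend on $k$.
\end{prop}

The volume of the orbit is not controlled by $\epsilon$, so all errors must be estimated
relative to it. Let $\Omega_t=\{g\in G:\dist_\bk(gm,m)\le t\}$ and
$D=\dim_{\mathbb R}Y$.

\begin{lem}\label{lvol}
There is $c>0$ such that, for $t\le c/\epsilon$, the set $\Omega_t$ is contained in
$\{he^{\xi(u)}:h\in H,\ |u|\le2t\}$. If $\epsilon\le c$, then the Haar measure of
$\Omega_t$ satisfies $|\Omega_t|\le Ct^D/\vol_\bk(m)$ for all $t\ge1$.
\end{lem}

\textit{Proof.} If $g\in\Omega_t$, then $\dist_G(g,H)\le\epsilon t\le c$. Hence $g=he^\xi$
with $\xi\in\fh^\perp$ and $|\xi|\le c$. In the chart of $Y_i$ we have
$\xi_{Y_i}(z)=a+O(|\xi||z|)$, where $a=\xi_{Y_i}(m_i)$. By Gronwall's inequality,
$e^\xi m_i$ has coordinates $a+O(|\xi||a|)$. For small $c$ it follows that
$\dist_\bk(gm,m)=\dist_\bk(e^\xi m,m)\ge|u(\xi)|/2$. This proves the first claim.

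By (\ref{haar}), we deduce $|\Omega_1|\le C/\vol_\bk(m)$. Arguing factor by factor, a
$\dist_\bk$-ball of radius $t\ge1$ can be covered by $Ct^D$ balls of radius $1/2$. If $gm$
and $g'm$ lie in the same one, then $g^{-1}g'\in\Omega_1$. Thus $\Omega_t$ is covered by
$Ct^D$ translates of $\Omega_1$.
\QED

The next lemma concerns a single factor, whose index we omit. Its point is to treat the
velocity $\xi_Y(m)$ as a variable independent of $\xi$.

\begin{lem}\label{lphase}
There is a smooth function $f(\xi,a,z,z')$ on a fixed ball in $\fg\times(T_mY)^3$, with
uniformly bounded derivatives, such that
$$
E\big(e^{-\xi}(x+z),x+z'\big)=\exp\big(i\Phi^\xi(m)+f(\xi,\xi_Y(m),z,z')\big).
$$
For each $\xi$ it vanishes to second order at $a=z=z'=0$, and
$f(0,a,z,z')=S(a,z,z')+O(|(a,z,z')|^3)$.
\end{lem}

\textit{Proof.} With $a=\xi_Y(m)$, and since $d\Phi^\xi=2\omega(\xi_Y,\cdot)$, we can write
$$
\xi_Y(z)=a+\rho_1(\xi,z),\qquad\Phi^\xi(z)=\Phi^\xi(m)+2\omega(a,z)+\rho_2(\xi,z).
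$$
Here $\rho_1=O(|\xi||z|)$ and $\rho_2=O(|\xi||z|^2)$ are linear in $\xi$. Since
$\alpha(-\xi_X)=\Phi^\xi$, the point $e^{-s\xi}(x+z)$ has coordinates
$\big(Z(s),\,s\Phi^\xi(m)+\Theta(s)\big)$, where $Z(0)=z$, $\Theta(0)=0$, and
$$
\dot Z=-a-\rho_1(\xi,Z),\qquad\dot\Theta=2\omega(a,Z)+\rho_2(\xi,Z)-\beta_Z(\dot Z).
$$
Now solve this system with $a$ as a free parameter. The solution is smooth in
$(\xi,a,z)$. For $0\le s\le1$ we have $Z,\dot Z=O(|a|+|z|)$, and hence
$\Theta=O(|a|^2+|z|^2)$. For $\xi=0$ we get $Z(s)=z-sa$ and
$\Theta(1)=\omega(a,z)+O(|(a,z)|^3)$. By (\ref{psi}), the function
$f=i\Theta(1)+\log E(x+Z(1),x+z')$ has the required properties.
\QED

\textit{Proof of Proposition \ref{pexp}.} Put $\lambda=\epsilon^{-1/3}$. The points
$m+w/\sqrt\bk$ and $m+v/\sqrt\bk$ lie within $\dist_\bk$-distance $2\lambda$ of $m$. For
$g\notin\Omega_{10\lambda}$, the integrand defining $K_\bk$ is therefore
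$O(\dist_\bk(gm,m)^{-N'})$ for every $N'$, by (\ref{decay}). By Lemma \ref{lvol} and a
dyadic decomposition, these $g$ contribute $O(\epsilon^N)/\vol_\bk(m)$. By the same lemma,
it remains to integrate over $g=he^\xi$, with $\xi=\xi(u)$ and $|u|\le20\lambda$.

Set $U=(u,h^{-1}w,v)$, and let $U_i$ be its component on the $i$-th factor. We use
(\ref{frame}), (\ref{haar}), Lemma \ref{lphase}, and (\ref{param}) with $N'=N+\dim G$
terms. The integrand with respect to $du\,dh/\vol_\bk(m)$ becomes
$$
\zeta^\bk(h)^{-1}\sigma(h)\,e^{i\Phi_\bk^\xi(m)+S(U)}\,\phi(1)+O(\epsilon^{2N'}),
$$
where, for $0\le s\le1$,
\begin{align*}
\phi(s)&=e^{\rho(s)}\mathcal J(s\xi)\,\sigma(e^{s\xi})\prod_i\sum_{l<N'}
\Big(\frac{s^2}{k_i}\Big)^l
b_{i,l}\Big(e^{-s\xi}\Big(m_i+\frac{s\,h^{-1}w_i}{\sqrt{k_i}}\Big),
m_i+\frac{s\,v_i}{\sqrt{k_i}}\Big),\\
\rho(s)&=\sum_i\frac{k_i}{s^2}\,f_i\Big(s\xi,\frac{sU_i}{\sqrt{k_i}}\Big)-S(U).
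\end{align*}
The term $O(\epsilon^{2N'})$ integrates to $O(\epsilon^N)$.

By Lemma \ref{lphase} and Taylor's formula, $f_i(\xi,Z)=f_i^{\xi,Z}(Z)$. Here
$f_i^{\xi,Z}$ is a quadratic form depending smoothly on $(\xi,Z)$, and $f_i^{0,0}=S$.
Hence
$$
\rho(s)=\sum_i\big(f_i^{s\xi,\,sU_i/\sqrt{k_i}}-f_i^{0,0}\big)(U_i).
$$
By (\ref{xi}), both $|\xi|$ and $|U_i|/\sqrt{k_i}$ are at most $\epsilon|U|$. Thus
$\rho(0)=0$, and $|\rho^{(l)}(s)|\le C_l\,\epsilon^l|U|^{l+2}$ for $l\ge1$. Since
$|U|=O(\lambda)$, the function $\rho$ is bounded, and so
$$
\|\phi^{(l)}(s)\|\le C_l\,\epsilon^l(1+|U|)^{3l}.
$$

Let $P_l=\phi^{(l)}(0)/l!$. As $\xi$ is linear in $u$, this is a polynomial in $U$ of
degree $\le3l$ with coefficients $O(\epsilon^l)$. It has the parity of $l$, because $\phi$
is unchanged under $(s,U)\mapsto(-s,-U)$. For $r=1$, the variable $s$ and the level $k$
enter $\phi$ only through $s/\sqrt k$, so $\epsilon^{-l}P_l$ is independent of $k$.

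Finally, $|e^{S(U)}|=e^{-|h^{-1}w-v-u|^2/2}$. Hence the Taylor remainder of $\phi$
integrates to $O(\epsilon^N(1+|w|+|v|)^{3N})$. For the same reason, the integrals of the
main terms can be extended to all of $T$ at a cost $O(\epsilon^N)$.
\QED

Suppose now that $\Phi_\bk(m)=0$, so that $T$ is isotropic. Translating $u$ by
$w_{\rm v}-v_{\rm v}$, we obtain
\begin{equation}\label{gauss}
\int_Te^{S(u,w,v)}du=(2\pi)^{d/2}
e^{\psi_2(w,v)+\frac12|w_{\rm v}-v_{\rm v}|^2-\frac12|w_{\rm t}+v_{\rm t}|^2
+i\omega(w_{\rm v}-v_{\rm v},w_{\rm t}+v_{\rm t})}
=(2\pi)^{d/2}e^{\Gamma(w,v)}.
\end{equation}
Inserting $P_l$ in the integral multiplies the result by a Gaussian mean of $P_l$, whose
(complex) center is linear in $(w,v)$. This mean is a polynomial in $(w,v)$ of degree
$\le3l$ and of the parity of $l$, with coefficients $O(\epsilon^l)$. Theorem \ref{t1}
follows on taking $r=1$ and using (\ref{trace}).

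\section{Proof of Theorem \ref{t2}}

In this section and in \S\ref{last} we work with sequences. The index $j$ is usually
suppressed, and ``bounded'' means bounded in $j$. The first step is to find, near any
sequence of points, base points to which Proposition \ref{pexp} applies.

For a closed subgroup $G'\subseteq G$, an orthogonal representation $W$ of $G'$, and
$p\in W$, let
$$
\tau_{G'}(p)=\inf_{g\in G'\setminus G'_p}\frac{|gp-p|}{\dist_G(g,G'_p)}\in(0,\infty].
$$

\begin{lem}\label{lrep}
Every sequence $p\in W$ has a subsequence for which there are $p'\in W$ with $|p-p'|$
bounded and $\tau_{G'}(p')\to\infty$.
\end{lem}

\textit{Proof.} Closed subgroups satisfy the descending chain condition. We may
therefore assume the lemma for all representations of all proper closed subgroups of
$G'$. The $G'$-fixed component of $p$ plays no role, so suppose $W^{G'}=0$. If $p$ has a
bounded subsequence, take $p'=0$.

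Otherwise we may assume that $|p|\to\infty$ and $p/|p|\to p_\infty$. The stabilizer $G''$
of $p_\infty$ is a proper subgroup of $G'$. Since $\tau_{G'}$ is $G'$-invariant, we may
replace $p$ by the point of its orbit closest to $p_\infty$. Then $p$ lies in the
$G''$-module $\Sigma=(\fg'p_\infty)^\perp$, and still $p/|p|\to p_\infty$. By induction,
along a subsequence there are $p'\in\Sigma$ with $|p-p'|$ bounded and
$\tau_{G''}(p')\to\infty$.

The nearest point projection onto the orbit $G'p_\infty$ is equivariant and Lipschitz
near that orbit. For large $j$ it sends $p'/|p'|$ to $p_\infty$. Hence
$$
|gp'-p'|\ge c\,|p'|\,\dist_G(g,G'')\qquad(g\in G').
$$
In particular $G'_{p'}=G''_{p'}$. If $h\in G''$ is closest to $g$, it follows that
$$
|hp'-p'|\le|gp'-p'|+C|p'|\,\dist_G(g,h)\le C'|gp'-p'| .
$$
Therefore
$$
\dist_G(g,G'_{p'})\le\dist_G(g,h)+\dist_G(h,G''_{p'})
\le\Big(\frac1{c|p'|}+\frac{C'}{\tau_{G''}(p')}\Big)|gp'-p'| ,
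$$
and the factor in parentheses tends to zero.
\QED

\begin{prop}\label{pcenter}
Let $\min_ik_i\to\infty$, and let $p\in Y$ be a sequence with $\Phi_\bk(p)$ bounded.
Along a subsequence there are points $m\in Y$, with stabilizers $H$, such that:
\begin{enumerate}
\item $\dist_\bk(m,p)$ is bounded and $\epsilon(m,\bk)\to0$;
\item $\Phi_\bk(m)$ is bounded and vanishes on $\fh^\perp$;
\item every sequence of points at bounded $\dist_\bk$-distance from $m$ can be written,
for large $j$, as $g(m+z/\sqrt\bk)$ with $g\in G^\C$ and $z\in Q$ bounded.
\end{enumerate}
If all $k_i$ are divisible by integers $q_j\to\infty$, then $\Phi_\bk(m)=0$ for large $j$.
\end{prop}

\textit{Proof.} Choose smooth equivariant embeddings $\iota_i:Y_i\to W_i$ into
orthogonal representations. The maps
$\iota_\bk=(\sqrt{k_i}\,\iota_i):Y\to\bigoplus W_i$ are bi-Lipschitz for $\dist_\bk$,
uniformly in $\bk$. Apply Lemma \ref{lrep} to $\iota_\bk(p)$, obtaining $p'$, and let
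$H=G_{p'}$. For large $j$, the point $p_i'/\sqrt{k_i}$ has a unique nearest point in
$\iota_i(Y_i)$. These nearest points define an $H$-fixed point $m\in Y$ at bounded
distance from $p$.

For \emph{any} $H$-fixed $m$ at bounded distance from $p$, the vector $\iota_\bk(m)-p'$ is
bounded and $H$-fixed. Consequently
$$
|g\,\iota_\bk(m)-\iota_\bk(m)|\ge\big(\tau_G(p')-C\big)\,\dist_G(g,H)\qquad(g\notin H).
$$
So $G_m=H$ and part 1 holds for every such $m$.

To obtain part 2, we use Taylor's formula
\begin{equation}\label{taylor}
\Phi_\bk^\xi\big(m+w/\sqrt\bk\big)=\Phi^\xi_\bk(m)+2\omega(u(\xi),w)+O(|\xi||w|^2).
\end{equation}
Applied at $p$, it gives $\Phi_\bk^\xi(m)=O(|\xi|+|u(\xi)|)$. Thus $\Phi_\bk(m)$ is bounded
on $\fh$. By (\ref{xi}), the $H$-invariant functional $u\mapsto\Phi_\bk^{\xi(u)}(m)$ on $T$
is the scalar product with a bounded vector $\ell\in T^H$.

For $t\in T^H$, the point $m_t=m+Jt/\sqrt\bk$ is fixed by $H$. By (\ref{taylor}) and
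(\ref{xi}), the functional $u\mapsto\Phi_\bk^{\xi(u)}(m_t)$ is represented by a vector
$\ell+2t+O(\epsilon|t|^2)\in T^H$, continuous in $t$. By Brouwer's theorem this vector
vanishes for some $t$ with $|t|\le|\ell|+1$. Replacing $m$ by $m_t$, we have parts 1
and 2.

Next, by equivariance of the moment map and part 2,
$$
|\omega(u,u')|=\tfrac12\big|\Phi_\bk^{[\xi(u),\xi(u')]}(m)\big|\le C\epsilon^2|u||u'|
\qquad(u,u'\in T).
$$
Hence the surjective linear map $T\oplus T\oplus Q\to T_mY$,
$(u,u',z)\mapsto u+Ju'+z$, is an isomorphism with bounded inverse. In the coordinate $w$
of $m+w/\sqrt\bk$, the vector field of $\xi(u)+i\xi(u')$ equals $u+Ju'+O(\epsilon)$ on
bounded sets, by (\ref{xi}). So $e^{\xi(u)+i\xi(u')}(m+z/\sqrt\bk)$ has coordinate
$u+Ju'+z+O(\epsilon)$ for bounded $(u,u',z)$. Another application of Brouwer's theorem
gives part 3.

Finally, $d\zeta^\bk=-i\Phi_\bk(m)|_\fh$. Under the last hypothesis, this bounded
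functional is $q_j$ times the differential of a character of $H$. Such differentials
form a discrete set, and $H$ ranges over finitely many conjugacy classes. Hence the
functional vanishes for large $j$.
\QED

The second step turns additive errors into relative ones. Let $H$ be a compact Lie
group, $Q$ a unitary $H$-module, and $\sigma'$ a unitary representation of $H$ on $V$.
Call a holomorphic map $f$ from a ball of $Q$ centered at $0$ to $V$ a covariant if
$f(hz)=\sigma'(h)f(z)$. Let
$$
F(w,v)=\int_He^{\langle h^{-1}w,v\rangle}\sigma'(h)\,dh .
$$
The integral is the orthogonal projection of the $V$-valued Fock kernel onto the
covariants. Hence
\begin{equation}\label{onb}
F(w,v)=\sum_\mu f_\mu(w)f_\mu(v)^*,
\end{equation}
where $(f_\mu)$ is an orthonormal basis of homogeneous covariants.

\begin{lem}\label{lrel}
For every $R>0$ there are $R'>R$ and $C$ with the following property. Let
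$\Delta(w,v)\in\mathrm{End}(V)$ be holomorphic in $w$ and antiholomorphic in $v$ for
$|w|,|v|<R'$. Suppose that $\|\Delta\|\le\delta$ and that
$\Delta(hw,h'v)=\sigma'(h)\Delta(w,v)\sigma'(h')^*$ for $h,h'\in H$. Then
$$
|\langle\Delta(z,z)\ba,\ba\rangle|\le C\delta\,\langle F(z,z)\ba,\ba\rangle
\qquad(|z|\le R,\ \ba\in V).
$$
\end{lem}

\textit{Proof.} Let $\mathcal O$ be the ring of holomorphic germs at $0\in Q$. Since
$\mathcal O$ is Noetherian, the submodule of $\mathcal O\otimes V$ generated by the $f_\mu$
is generated by finitely many of them, say $f_1,\dots,f_s$. The Taylor components of a
covariant are covariants. By Krull's intersection theorem, this submodule therefore
contains the germ of every covariant.

Let $\mathcal B$ be the Banach space of bounded covariants on the unit ball. Let
$\mathcal B_N$ consist of those that can be written on the ball of radius $1/N$ as
$\sum_{\mu\le s}\varphi_\mu f_\mu$, with $\varphi_\mu$ holomorphic and
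$|\varphi_\mu|\le N$. These sets are convex and symmetric, they are closed by Montel's
theorem, and their union is $\mathcal B$. By Baire's theorem, some $\mathcal B_N$ is a
neighborhood of $0$.

Put $R'=2NR$ and dilate. Using the homogeneity of the $f_\mu$ and (\ref{onb}), we see that
every bounded covariant $f$ on the ball of radius $R'$ satisfies
$$
|\langle f(z),\ba\rangle|\le C\sup|f|\sum_{\mu\le s}|\langle f_\mu(z),\ba\rangle|
\le C'\sup|f|\,\langle F(z,z)\ba,\ba\rangle^{1/2}\qquad(|z|\le R).
$$
Apply this to $f=\Delta(\cdot,v)\mathbf b$, for all unit vectors $\mathbf b$. It follows
that the covariant $v\mapsto\Delta(z,v)^*\ba$ is bounded by
$C'\delta\langle F(z,z)\ba,\ba\rangle^{1/2}$. Now apply the inequality to this covariant.
\QED

We return to $Y$. Take $\sigma'=(\zeta^\bk)^{-1}\sigma|_H$, so that $F$ is (\ref{F}) when
$r=1$, and set
$$
\widetilde K(w,v)=(2\pi)^{-d/2}\,\vol_\bk(m)\,
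K_\bk\big(\be_x(w/\sqrt\bk),\be_x(v/\sqrt\bk)\big)\qquad(w,v\in Q).
$$

\begin{prop}\label{prel2}
Suppose that $\epsilon(m,\bk)\to0$, and that $\Phi_\bk(m)$ is bounded and vanishes on
$\fh^\perp$. Then $\widetilde K=F+O(\epsilon)$ on bounded sets. Moreover, for bounded
$z\in Q$ and large $j$,
$$
(1-C\epsilon)F(z,z)\le\widetilde K(z,z)\le(1+C\epsilon)F(z,z)
$$
as Hermitian operators.
\end{prop}

\textit{Proof.} For $w,v\in Q$ and $u\in T$ we have $S(u,w,v)=\psi_2(w,v)-|u|^2/2$, and
$\Phi_\bk^{\xi(u)}(m)=0$. On bounded sets,
$\prod_i\|\be_{x_i}(w_i/\sqrt{k_i})\|^{k_i}=e^{|w|^2/2}(1+O(\epsilon))$. The first claim is
therefore Proposition \ref{pexp} with $N=1$.

By (\ref{equiv}) and (\ref{frame}), $\Delta=\widetilde K-F$ has the equivariance required in
Lemma \ref{lrel}. As $d\zeta^\bk$ is bounded, only finitely many triples $(H,Q,\sigma')$
occur, up to conjugation and unitary isomorphism. So the lemma applies with uniform
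constants.
\QED

We can now prove Theorem \ref{t2}. Take $r=1$. Since $\kappa(y_j)>0$, the closure of
$G^\C\pi(y_j)$ contains a point $p_j\in\Phi^{-1}(0)$; if $\Phi(y_j)=0$ we choose
$p_j=\pi(y_j)$. Proposition \ref{pcenter}, with $q_j=k_j$, provides $m_j\in\Phi^{-1}(0)$.
The orbit $G^\C\pi(y_j)$ contains points at bounded $\dist_{k_j}$-distance from $m_j$, so
part 3 of that proposition gives the stated form of $y_j$. The asymptotic formula
follows from Proposition \ref{prel2}: multiply the inequalities by $\sigma(g_j)$ on the
left and by $\sigma(g_j)^*$ on the right, take traces, and use (\ref{equiv}) and
(\ref{trace}).

\section{Proof of Theorem \ref{t3}}

Here $r=1$ and the point $m$ is fixed. We write $H=G_m$ and $Q=Q_m$, and
$\widetilde K_k$ for the kernel $\widetilde K$ at level $k$. The map
$G^\C\times Q\to M$, $(g,z)\mapsto g(m+z)$, is a submersion at $(1,0)$, and $m$ lies in the
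closure of $G^\C\pi(y)$. Hence $y=t\,g\,\be_x(z)$, with $z\in Q$ as small as we wish.

\begin{lem}
If $z$ is small enough, then it lies in the null cone, and $|t|^2=\kappa(y)$.
\end{lem}

\textit{Proof.} Let $f_1,\dots,f_s$ be homogeneous generators of $\C[Q]^H$, of degrees
between $1$ and $N$. Their common zero set is the null cone. Let $I\subset\mathcal O$ be
the ideal they generate, and $\mathfrak m$ the maximal ideal. By Krull's theorem, an
$H$-invariant germ lies in $I$ if it vanishes at $0$, and in $\mathfrak mI$ if its
$N$-jet is zero.

Take $\sigma$ trivial and $k\in q_0\mathbb N$. By (\ref{onb}), the $N$-jets at $0$ of the
functions $F(\cdot,v)$ span the invariant polynomials of degree $\le N$. Since
$\widetilde K_k\to F$ locally uniformly, the same holds for the functions
$\widetilde K_k(\cdot,v)$ when $k$ is large. Fix such a $k$. There are then
$s_0,s_1,\dots,s_s\in\mathcal H_{0,k}$ such that the restrictions of the $s_i\circ\be_x$ to
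$Q$ have $N$-jets $1,f_1,\dots,f_s$. By Nakayama's lemma, the $s_i\circ\be_x$ with $i\ge1$
generate $I$. Also $s_0\circ\be_x-1\in I$.

By $G^\C$-invariance and continuity,
$$
t^k\,s_i(\be_x(z))=s_i(y)=\kappa(y)^{k/2}s_i(x).
$$
For $i\ge1$ the right hand side is zero, so $z$ is in the null cone if it is small. Then
$s_0(\be_x(z))=1$, and the case $i=0$ gives $|t|^2=\kappa(y)$.
\QED

Let now $V=V_\varpi^*$. The representation $\sigma'=\zeta_m^{-k}\sigma|_H$ is constant on
the given class of $k$. Polynomial covariants form a finitely generated module over
$\C[Q]^H$, so those of large degree vanish on the null cone. Hence $\nu$ exists, unless
all covariants vanish at $z$.

Write $\widetilde K_k=\sum_{a,b}\widetilde K_k^{ab}$, with $\widetilde K_k^{ab}(w,v)$ of degree
$a$ in $w$ and $b$ in $\bar v$. For every vector $\ba$, the maps
$\widetilde K_k^{ab}(\cdot,v)\ba$ and $\widetilde K_k^{ab}(w,\cdot)^*\ba$ are covariants of
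degrees $a$ and $b$. So $\widetilde K_k^{ab}(z,z)=0$ unless $a,b\le\nu$. Evaluating
$\widetilde K_k$ at $(\sqrt k\,z,\sqrt k\,z)$ and using (\ref{equiv}) and (\ref{trace}), we
obtain the exact identity
\begin{equation}\label{finite}
\Pi_{\varpi,k}(y,y)=\kappa(y)^kA_{\varpi,k}(m)\sum_{a,b\le\nu}k^{(a+b)/2}\,
\tr\big(\sigma(g)\widetilde K_k^{ab}(z,z)\sigma(g)^*\big).
\end{equation}
If all covariants vanish at $z$, the sum is empty.

Proposition \ref{pexp} and the Taylor expansion of $\|\be_x(w/\sqrt k)\|^k$ give
$$
\widetilde K_k\sim\sum_{l\ge0}k^{-l/2}F_{(l)},\qquad F_{(0)}=F,\qquad
F_{(l)}(-w,-v)=(-1)^lF_{(l)}(w,v),
$$
uniformly on bounded sets. By induction on $l$, each $F_{(l)}$ is a locally uniform limit
of functions holomorphic in $(w,\bar v)$, hence is itself holomorphic. By Cauchy's formula
the expansion passes to the components of bidegree $(a,b)$. By parity, only the terms
with $l\equiv a+b\pmod 2$ survive.

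Thus the sum in (\ref{finite}) has an expansion in integral powers of $k$. The highest
power is $k^\nu$, and it comes only from $a=b=\nu$, $l=0$. Its coefficient is $c_0$, which
is positive by (\ref{onb}) and the definition of $\nu$. This proves the theorem.

\section{Proof of Theorem \ref{t4}}\label{last}

Write $\mathcal H_{\varpi,k}$ as the orthogonal sum of the images of equivariant
isometries $\varphi_i:V_\varpi\to\mathcal H_k$. Let $\mathcal L$ be the total space of
$(L^*)^{\otimes k}\boxtimes\mathcal O(-1)$ over the compact manifold
$M\times G[v_\varpi]$. Then
$$
x^{\otimes k}\otimes v\mapsto\sum_i|\varphi_i(v)(x)|^2
$$
is a continuous $G^\C$-invariant function on $\mathcal L$. It equals
$\Pi^+_{\varpi,k}(x,x)$ at $v=v_\varpi$. Hence $\Pi^+_{\varpi,k}(x,x)=0$ if
$\kappa_{\varpi,k}(x)=0$.

Otherwise the norm attains a positive minimum on the orbit closure. Moving a minimal
vector by $G$, we find $y$ as in the Introduction. The moment map at
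$(\pi(y),[v_\varpi])$ is $k\Phi(y)-\varpi$, and it vanishes by minimality. By invariance and
Schur's relations,
\begin{equation}\label{hw}
\frac{\Pi^+_{\varpi,k}(x,x)}{\kappa_{\varpi,k}(x)}=\Pi^+_{\varpi,k}(y,y)
=\dim V_\varpi\int_G\langle g^{-1}v_\varpi,v_\varpi\rangle\,\Pi_k(g^{-1}y,y)\,dg .
\end{equation}

Consider now an arbitrary sequence $(x,\varpi,k)$ with $k\to\infty$ and
$\kappa_{\varpi,k}(x)>0$. Fix a finite set of generators $\lambda_i$ of the monoid
$\Lambda_+$, and write $\varpi=\sum k_i\lambda_i$ with integers $k_i\ge0$. Along a
subsequence, each $k_i$ is either constant or tends to infinity. After relabeling,
$$
\varpi=\mu+\sum_{i=2}^rk_i\lambda_i,\qquad\mu\in\Lambda_+\text{ fixed},\quad k_i\to\infty .
$$
In the setting of \S\ref{prel}, take $k_1=k$, $Y_i=\mathbb P(V_{\lambda_i})$ and
$V=V_\mu^*$. Let $\ba\in V$ be the unit vector dual to $v_\mu$. Let
$\tilde y=(y,v_{\lambda_2},\dots,v_{\lambda_r})$, and let $p\in Y$ be its projection. We may
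realize $v_\varpi$ as $v_\mu\otimes\bigotimes v_{\lambda_i}^{\otimes k_i}$. Then
\begin{equation}\label{shift}
\Pi^+_{\varpi,k}(y,y)=\Big(\frac k\pi\Big)^n\dim V_\varpi\,
\langle K_\bk(\tilde y,\tilde y)\ba,\ba\rangle,\qquad\Phi_\bk(p)=\mu .
\end{equation}
Thus Proposition \ref{pcenter} applies to $p$. Along a further subsequence it gives
points $m\in Y$, and a representation
$$
\tilde y=t\,g\,\be_{\tilde x}(z/\sqrt\bk),\qquad t\in(\C^*)^r,\quad g\in G^\C,\quad
z\in Q\text{ bounded},
$$
with $\tilde x$ over $m$. Combining (\ref{hw}), (\ref{shift}), (\ref{equiv}) and
Proposition \ref{prel2}, we obtain the result announced in the Introduction.

\begin{thm}\label{t5}
Let $k\to\infty$, and let $\varpi\in\Lambda_+$ and $x\in X$ depend on $k$ in any way, with
$\kappa_{\varpi,k}(x)>0$. Along a subsequence, with the data just constructed, we have
$\epsilon(m,\bk)\to0$ and
\begin{multline*}
\Pi^+_{\varpi,k}(x,x)=\big(1+O(\epsilon)\big)\,\kappa_{\varpi,k}(x)\Big(\frac k\pi\Big)^n
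\frac{(2\pi)^{d/2}\dim V_\varpi}{\vol_\bk(m)}\,\prod_i|t_i|^{2k_i}\\
\cdot\int_{G_m}\zeta^\bk(h)^{-1}e^{\langle h^{-1}z,z\rangle}
\big\langle\sigma(h)\sigma(g)^*\ba,\sigma(g)^*\ba\big\rangle\,dh .
\end{multline*}
\end{thm}

To deduce Theorem \ref{t4}, we eliminate the auxiliary point $m$.

\begin{lem}\label{ldet}
Along the subsequence above, $\vol_\bk(m)\asymp\det(1+B)^{1/2}$.
\end{lem}

\textit{Proof.} Let $u_p$ and $u_m$ be the maps $\xi\mapsto u(\xi)$ at $p$ and at $m$. The
form $\|\xi v_\varpi\|^2-\varpi(\xi)^2$ is the squared Fubini--Study length of $\xi$ at
$[v_\varpi]$, and it is additive in $\varpi$. Hence $B-u_p^*u_p$ is a fixed nonnegative
operator. The functions $|\xi_{Y_i}|$ are $C|\xi|$-Lipschitz, so
$$
\big|\,|u_p(\xi)|-|u_m(\xi)|\,\big|\le C|\xi|\,\dist_\bk(p,m)\le C'|\xi| .
$$
Thus the positive operators $1+B$ and $1+u_m^*u_m$ are comparable, and so are their
determinants. By (\ref{xi}), the nonzero singular values of $u_m$ are at least $1$. Hence
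$\det(1+u_m^*u_m)^{1/2}$ is comparable to their product, which is
$\vol_\bk(m)/\vol(G/H)$. Finally, $\vol(G/H)$ takes only finitely many values.
\QED

\textit{Proof of part 1.} We claim that, whenever $k\Phi(y)=\varpi$,
\begin{equation}\label{major}
\int_G|\langle g^{-1}v_\varpi,v_\varpi\rangle|\,|E(g^{-1}y,y)|^k\,dg\le C\det(1+B)^{-1/2}.
\end{equation}
Since $|\varpi|\le Ck$, additivity gives $B=O(k)$. So the claim is clear for bounded $k$.
If it were false, the quotient of the two sides would tend to infinity along a sequence
with $k\to\infty$, to which the construction above applies. The integrand is at most
$$
e^{-c\,\dist_\bk(gp,p)^2}\le C\big(1+\dist_\bk(gm,m)\big)^{-D-1}.
$$
By Lemma \ref{lvol} the integral is $O(1/\vol_\bk(m))$, which contradicts Lemma
\ref{ldet}.

Now insert (\ref{param}) in (\ref{hw}), with $N'=N+\dim G$ terms. The terms with
$N\le l<N'$ are estimated by (\ref{major}). The remainder satisfies the same bound, since
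$k^{-N'}\le Ck^{-N}\det(1+B)^{-1/2}$. This proves part 1.
\QED

\textit{Proof of part 2.} Suppose that no $q$ and $C$ have the stated property. Then for
every $j$ there is a triple $(x,\varpi,k)$, with $k\in j!\,\mathbb N$ and
$\varpi\in j!\,\Lambda_+$, such that
$\Pi^+_{\varpi,k}(x,x)<\mathcal W_{\varpi,k}(x)/j$.

We can choose all the coefficients $k_i$ divisible by $j!$. The constant ones are then
zero, so $\mu=0$ and $\sigma$ is trivial. By Proposition \ref{pcenter}, $\Phi_\bk(m)=0$ for
large $j$. The character $\zeta^{\bk/j!}$ is therefore trivial on the identity component
of $H$. As $H$ has a bounded number of components, $\zeta^\bk=1$ for large $j$.

Write $p=m+w/\sqrt\bk$, with $w$ bounded. Proposition \ref{pexp} and (\ref{gauss}) give
$$
\vol_\bk(m)\,K_\bk(\tilde y,\tilde y)=(2\pi)^{d/2}e^{-2|w_{\rm t}|^2-|w_{\rm h}|^2}
\int_He^{\langle h^{-1}w_{\rm h},w_{\rm h}\rangle}dh+O(\epsilon).
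$$
The integral is at least $1$ by (\ref{onb}), because the constant function $1$ is now a
covariant. So the left hand side is bounded away from zero. By (\ref{hw}), (\ref{shift})
and Lemma \ref{ldet}, the same is true of
$\Pi^+_{\varpi,k}(x,x)/\mathcal W_{\varpi,k}(x)$. This is a contradiction.
\QED

\begin{thebibliography}{99}

\bibitem{bcv} A. Botero, M. Christandl, P. Vrana, \emph{Large deviation principle for
moment map estimation}, Electron. J. Probab. 26 (2021).

\bibitem{bs} L. Boutet de Monvel, J. Sj\"ostrand, \emph{Sur la singularit\'e des noyaux
de Bergman et de Szeg\H{o}}, Ast\'erisque 34--35 (1976).

\bibitem{ch} L. Charles, \emph{Berezin--Toeplitz operators, a semi-classical approach},
Comm. Math. Phys. 239 (2003).

\bibitem{fw} C. Franks, M. Walter, \emph{Minimal length in an orbit closure as a
semiclassical limit}, arXiv:2004.14872.

\bibitem{g} A. Galasso, \emph{Scaling limits for equivariant Szeg\H{o} kernels near a
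singular point of the moment map and applications to K\"ahler reduction},
arXiv:2611.30311.

\bibitem{gs} V. Guillemin, S. Sternberg, \emph{Geometric quantization and multiplicities
of group representations}, Invent. Math. 67 (1982).

\bibitem{hh} C.-Y. Hsiao, R.-T. Huang, \emph{$G$-invariant Szeg\H{o} kernel asymptotics
and CR reduction}, arXiv:1702.05012.

\bibitem{io} L. Ioos, \emph{Partial Bergman kernels and determinantal point processes on
K\"ahler manifolds}, arXiv:2511.20539.

\bibitem{kn} G. Kempf, L. Ness, \emph{The length of vectors in representation spaces},
Lecture Notes in Math. 732, Springer (1979).

\bibitem{ko} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J.
Math. 85 (1963).

\bibitem{mz} X. Ma, W. Zhang, \emph{Bergman kernels and symplectic reduction},
Ast\'erisque 318 (2008).

\bibitem{p1} R. Paoletti, \emph{Scaling limits for equivariant Szeg\H{o} kernels},
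J. Symplectic Geom. 6 (2008), with a corrigendum in the same journal.

\bibitem{p2} R. Paoletti, \emph{Asymptotics of Szeg\H{o} kernels under Hamiltonian torus
actions}, Israel J. Math. 191 (2012).

\bibitem{p3} R. Paoletti, \emph{Szeg\H{o} kernel equivariant asymptotics under
Hamiltonian Lie group actions}, J. Geom. Anal. 32 (2022).

\bibitem{r} P. Ramacher, \emph{The equivariant spectral function of an invariant elliptic
operator. $L^p$-bounds, caustics, and concentration of eigenfunctions},
arXiv:1512.02193.

\bibitem{stz} B. Shiffman, T. Tate, S. Zelditch, \emph{Distribution laws for integrable
eigenfunctions}, Ann. Inst. Fourier 54 (2004).

\bibitem{sz} B. Shiffman, S. Zelditch, \emph{Asymptotics of almost holomorphic sections of
ample line bundles on symplectic manifolds}, J. Reine Angew. Math. 544 (2002).

\bibitem{soz} J. Song, S. Zelditch, \emph{Bergman metrics and geodesics in the space of
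K\"ahler metrics on toric varieties}, Anal. PDE 3 (2010).

\bibitem{zz} S. Zelditch, P. Zhou, \emph{Interface asymptotics of partial Bergman kernels
on $S^1$-symmetric K\"ahler manifolds}, J. Symplectic Geom. 17 (2019).

\bibitem{zh} S. Zhang, \emph{Geometric reductivity at Archimedean places}, Internat.
Math. Res. Notices (1994).

\end{thebibliography}

\end{document}
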